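\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}

\title[Singular Bala-Carter components]
{A short proof of the singularity criterion\\ for Bala-Carter components of Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each ordering $\pi$ of the Jordan block sizes of a nilpotent endomorphism defines an irreducible component of its Springer fiber, called a Bala-Carter component. Fresse proved that this component is singular exactly when $\pi$ contains one of the patterns $(1,2,2,1)$ and $(2,3,2)$. We give a short geometric proof, which assumes no earlier case of the criterion. Singularity comes from two divisors that meet in codimension at least four. Smoothness comes from a tower of bundles and blow-ups along smooth centers. We also shorten the proof of Fresse's companion theorem on generalized Richardson components.
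\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Fix a nilpotent endomorphism $u$ of a complex vector space $V$ of dimension $n$. Its Springer fiber is the projective variety
\[
\B_u=\{F=(V_0\subset V_1\subset\dots\subset V_n=V):\ \dim V_i=i,\ u(V_i)\subset V_i\}.
\]
We are concerned with deciding which of its irreducible components are smooth.

All components are smooth when $u$ has a single nontrivial Jordan block, by J.A.~Vargas \cite{Vargas}, and when $u$ has two blocks, by F.~Fung \cite{Fung}. Vargas and N.~Spaltenstein \cite{Spaltenstein} found a singular component in Jordan type $(2,2,1,1)$. L.~Fresse and A.~Melnikov found another in type $(3,2,2)$ and determined the types in which singular components occur \cite{FM1}. They also characterized the singular components when $u^2=0$ \cite{FM2}. Various families of smooth components have since been described in \cite{GZ,FMS,KP,Cummings}.

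For arbitrary $u$, Fresse \cite{Fresse} characterized the singular Bala-Carter components by two forbidden patterns (Theorem \ref{main} below). His proof, the only one we know of, reduces the problem to three infinite families and treats them in coordinates. For the two singular families, it produces tangent vectors from explicit families of matrices in six or seven parameters. For the smooth family, it lists a finite set of special flags and builds an affine chart around each, using a recursion from \cite{FM1}. It also relies on the hook, two-row and two-column cases, and on the two singular examples above.

We keep the reduction, which is elementary and is reproved here, and replace the rest by two arguments.

1) In the singular families, the first and last Jordan blocks have equal size. The component contains a natural divisor $D$, and exchanging these blocks gives a second divisor $\tau D$. The two meet, but only in codimension at least four. This cannot happen in a smooth variety.

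2) In the smooth family, we build the flag one subspace at a time, together with an auxiliary flag in $\operatorname{Im}u$. Each step is a $\PP^1$-bundle followed by a blow-up along a smooth center.

The only result on Springer fibers that we quote for Theorem \ref{main} is the dimension formula. The last section, on which Theorem \ref{main} does not depend, gives a short proof of the second theorem of \cite{Fresse}.

\section{Background and statement of results}

\subsection{Components of Springer fibers}
\label{components}

Let $\lambda_1\geq\dots\geq\lambda_r$ be the Jordan block sizes of $u$. The Young diagram with these row lengths is called the shape of $u$. We write $\lambda_1^*,\lambda_2^*,\dots$ for its column lengths. By \cite[\S II.5]{Spaltenstein}, every irreducible component of $\B_u$ has dimension
\begin{equation}
\label{dim}
\dim\B_u=\sum_{i<j}\min(\lambda_i,\lambda_j)=\sum_c\binom{\lambda^*_c}{2}.
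\end{equation}

The centralizer $Z_u\subset GL(V)$ of $u$ is open in the space of endomorphisms commuting with $u$. So it is connected, and it preserves each component of $\B_u$.

By a \emph{block} of a Jordan basis we mean one of its chains $(x_1,\dots,x_q)$, with $u(x_j)=x_{j-1}$ and the convention $x_j=0$ for $j\leq0$. Given two blocks $(x_1,\dots,x_q)$ and $(y_1,\dots,y_p)$, possibly equal, and an integer $\delta$ with $\max(0,q-p)\leq\delta<q$, the \emph{shift of degree $\delta$} sends each $x_j$ to $y_{j-\delta}$ and kills the other basis vectors. The shifts form a basis of the space of endomorphisms commuting with $u$.

\subsection{Singularity criterion for Bala-Carter components}
\label{BC}

Let $\pi=(\pi_1,\dots,\pi_r)$ be an ordering of $\lambda_1,\dots,\lambda_r$, and put $i_j=\pi_1+\dots+\pi_j$. Let $\U_\pi\subset\B_u$ be the open set of flags such that $u$ has a single Jordan block on each quotient $V_{i_j}/V_{i_{j-1}}$. A \emph{$\pi$-basis} is a Jordan basis listed block after block, the successive blocks having sizes $\pi_1,\dots,\pi_r$. The flag spanned by an ordered basis is written $[e_1,\dots,e_n]$. We recall the following standard fact.

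\begin{lemma}
\label{orbit}
The set $\U_\pi$ consists of the flags spanned by $\pi$-bases. In particular it is a single $Z_u$-orbit.
\end{lemma}

\begin{proof}
A $\pi$-basis clearly spans a flag in $\U_\pi$. Conversely, let $F\in\U_\pi$ and $s\geq 1$. The space $(V_{i_j}\cap\ker u^s)/(V_{i_{j-1}}\cap\ker u^s)$ embeds in the kernel of $u^s$ on $V_{i_j}/V_{i_{j-1}}$, which has dimension $\min(s,\pi_j)$. Since $\sum_j\min(s,\pi_j)=\dim\ker u^s$, all these embeddings are onto. Taking $s=\pi_j$, we lift a cyclic vector of $V_{i_j}/V_{i_{j-1}}$ to a vector of $V_{i_j}$ killed by $u^{\pi_j}$. The blocks generated by these lifts form a $\pi$-basis spanning $F$.
\end{proof}

Thus $\U_\pi$ is open and irreducible, and its closure $\K_\pi$ is an irreducible component of $\B_u$. This is the \emph{Bala-Carter component} of $\pi$. Up to isomorphism it depends only on the sequence $\pi$.

Write $\pi\geq(\rho_1,\dots,\rho_k)$ if some subsequence of $\pi$ of length $k$ is termwise at least $(\rho_1,\dots,\rho_k)$.

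\begin{theorem}[Fresse \cite{Fresse}]
\label{main}
The component $\K_\pi$ is singular if and only if $\pi\geq(1,2,2,1)$ or $\pi\geq(2,3,2)$.
\end{theorem}

\subsection{Generalized Richardson components}
\label{generalized}

Let $T$ be a standard tableau of the shape of $u$, and let $T_{\leq i}$ be the diagram formed by its entries $1,\dots,i$. Let $\B_u^T$ be the set of $F\in\B_u$ such that $u|_{V_i}$ has shape $T_{\leq i}$ for all $i$. These sets are irreducible, and their closures $\K^T$ are the distinct components of $\B_u$ \cite[\S II.5]{Spaltenstein}. The transposed tableau $T^*$ defines a component $\K^{T^*}$ in the Springer fiber of the transposed shape.

Number a Jordan basis $e_1,\dots,e_n$ in any way that is increasing along each block. The $Z_u$-orbit of $[e_1,\dots,e_n]$ is called a \emph{Jordan orbit}.

An \emph{iterated fiber bundle} of base $(A_1,\dots,A_m)$ is a point if $m=0$. If $m>0$, it is a locally trivial bundle over $A_m$ whose fiber is an iterated fiber bundle of base $(A_1,\dots,A_{m-1})$.

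\begin{theorem}[Fresse \cite{Fresse}]
\label{second}
If $\K^T$ has a dense Jordan orbit, then $\K^{T^*}$ is an iterated fiber bundle of base $(\PP^1,\dots,\PP^{\lambda_1-1},\dots,\PP^1,\dots,\PP^{\lambda_r-1})$.
\end{theorem}

\subsection{Outline}

Section \ref{inductive} contains the reductions. The two implications of Theorem \ref{main} are proved in Sections \ref{singular} and \ref{smooth}, and Theorem \ref{second} in Section \ref{bundles}.

\subsubsection*{Notation}
We write $\PP(E)$ for the variety of lines in $E$, and $u^{-j}(E)$ for the preimage of $E$ under $u^j$. In a sequence, $1^k$ stands for $k\geq0$ terms equal to $1$. The \emph{inner} terms of $\pi$ are $\pi_2,\dots,\pi_{r-1}$.

\section{Inductive properties}
\label{inductive}

The statements of this section, and the ideas of their proofs, come from \cite[\S4]{Fresse} and \cite[Theorem 2.1]{FM1}.

We use a general remark on \emph{homogeneous fibrations}. Let $f:X\to O$ be a $G$-equivariant morphism from a variety to a homogeneous space, and let $o\in O$. The action map $G\times f^{-1}(o)\to X$ is a base change of $G\to O$, so it is smooth and surjective. Hence the fiber $f^{-1}(o)$ is reduced, it is smooth if and only if $X$ is, and every dense $G$-stable subset of $X$ meets it in a dense subset.

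\begin{proposition}
\label{reduction}
\leavevmode
\begin{itemize}
\item[(a)] Reversing $\pi$ does not change $\K_\pi$, up to isomorphism.
\item[(b)] Let $\pi'$ be obtained by subtracting $1$ from the first or the last term of $\pi$ (a zero term is dropped). If $\K_\pi$ is smooth, so is $\K_{\pi'}$. The converse holds if that term is a largest term of $\pi$.
\item[(c)] Let $\hat\pi$ be obtained by deleting a term of $\pi$. If $\K_\pi$ is smooth, so is $\K_{\hat\pi}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Taking annihilators identifies $\B_u$ with the Springer fiber of the transpose of $u$. It carries $\U_\pi$ to the open set attached to the reversed sequence.

(b) By (a), we may consider the last term. Let $f$ be the map $F\mapsto V_{n-1}$ on $\K_\pi$. The orbit $O=f(\U_\pi)$ is dense in $f(\K_\pi)$, hence open in it. Fix $H\in O$ and view $f^{-1}(H)$ as a closed subset of $\B_{u|_H}$. Its dense subset $\U_\pi\cap f^{-1}(H)$ is a nonempty open subset of $\U_{\pi'}$, by Lemma \ref{orbit}. So $f^{-1}(H)=\K_{\pi'}$, and the open set $f^{-1}(O)\subset\K_\pi$ is smooth if and only if $\K_{\pi'}$ is.

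Suppose that $\pi_r$ is a largest term, occurring $k$ times. The subgroup $GL_k\subset Z_u$ that mixes the largest blocks is transitive on the hyperplanes containing $\ker u^{\pi_r-1}$. So $O$ is the set of all these hyperplanes. It is closed, and $f^{-1}(O)=\K_\pi$.

(c) Write $V=V'\oplus V''$, where $V''$ is spanned by the block to be deleted and $V'$ by the others. Let $\CC^*\subset Z_u$ scale $V''$ and fix $V'$. A flag is fixed if and only if $V_i=(V_i\cap V')\oplus(V_i\cap V'')$ for all $i$. As $V''$ has only one $u$-stable flag, $\B_u^{\CC^*}$ is a disjoint union of copies of $\B_{u|_{V'}}$, indexed by the set of $i$ at which $V_i\cap V''$ grows. Consider the copy for which this set is the interval occupied by the deleted block in a $\pi$-basis. There $\U_{\hat\pi}\subset\U_\pi$, so
\[
\K_{\hat\pi}\subset\K_\pi^{\CC^*}\subset\B_u^{\CC^*}.
\]
The first variety is an irreducible component of the third, hence of the second. The second is smooth, because the fixed locus of a torus in a smooth variety is smooth \cite{Iversen}.
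\end{proof}

\section{Singular Bala-Carter components}
\label{singular}

Suppose that $\pi\geq(1,2,2,1)$ or $\pi\geq(2,3,2)$. By deleting terms and lowering the two ends, we reach one of the sequences in the next proposition. By Proposition \ref{reduction}, it therefore gives the implication $(\Leftarrow)$ of Theorem \ref{main}.

\begin{proposition}
\label{prop-singular}
The component $\K_\pi$ is singular for $\pi=(1,p,q,1)$ with $p,q\geq2$, and for $\pi=(2,p,2)$ with $p\geq3$.
\end{proposition}

\subsection{Two divisors}
\label{divisors}

Let $\pi$ be one of these sequences and put $m=\pi_1\in\{1,2\}$. Fix a $\pi$-basis, spanning a flag $F^0$. Call its first block $(a_1,\dots,a_m)$ and its last block $(d_1,\dots,d_m)$. Call its inner blocks $(b_1,\dots,b_p)$ and, if $m=1$, $(c_1,\dots,c_q)$. Let $\tau\in Z_u$ be the involution that exchanges $a_j$ with $d_j$ and fixes the inner blocks. Put
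\[
N=\ker u\cap\operatorname{Im}u^m,\qquad L=N+\CC a_1,\qquad M=\operatorname{Im}u+\CC a_m .
\]
Thus $N=\langle b_1,c_1\rangle$ if $m=1$, and $N=\langle b_1\rangle$ if $m=2$. In both cases
\begin{equation}
\label{LM}
L\cap\tau L=N,\qquad L+\tau L=\ker u,\qquad M\cap\tau M=\operatorname{Im}u .
\end{equation}
Let $G\subset Z_u$ be the stabilizer of $L$. It also stabilizes $M$, which equals $\operatorname{Im}u+L$ if $m=1$ and $\operatorname{Im}u+u^{-1}(L)$ if $m=2$.

The map $F\mapsto(V_1+N)/N$ is a $Z_u$-equivariant surjection from the orbit $\U_\pi$ to $\PP(\ker u/N)\cong\PP^1$. Its fiber through $F^0$ is $GF^0$. So
\[
D=\overline{GF^0}\qquad\text{and}\qquad\tau D
\]
have pure codimension one in $\K_\pi$. If $\K_\pi$ were smooth, each would be locally defined by one equation, and $D\cap\tau D$ would be empty or of codimension at most two. Proposition \ref{prop-singular} therefore follows from the next two lemmas.

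\subsection{The intersection of the two divisors}

\begin{lemma}
We have $\dim(D\cap\tau D)\leq\dim\K_\pi-4$.
\end{lemma}

\begin{proof}
Any inclusion between some $V_i$ and $L$ or $M$ that holds at $F^0$ holds on all of $D$. It then holds on $\tau D$ with $\tau L,\tau M$ in place of $L,M$.

Let $\pi=(1,p,q,1)$. At $F^0$ we have $V_p\subset M$ and $L\subset V_{p+2}$. By \eqref{LM}, every $F\in D\cap\tau D$ satisfies
\[
V_p\subset\operatorname{Im}u,\qquad\ker u\subset V_{p+2}.
\]
Write $V=W\oplus E$, where $W$ is spanned by the inner blocks and $E=\langle a_1,d_1\rangle$. Then $V_i\subset W$ for $i\leq p$, and $V_i=(V_i\cap W)\oplus E$ for $i\geq p+2$. So $F$ is given by a $u$-stable flag of $W$ and a line $V_{p+1}/V_p$ in $V_{p+2}/V_p\cong E$. By \eqref{dim}, these data have dimension $\min(p,q)+1$, whereas $\dim\K_\pi=\min(p,q)+5$.

Let $\pi=(2,p,2)$. At $F^0$ we have $V_1\subset L\subset V_3$ and $V_{p+1}\subset M\subset V_{p+3}$. By \eqref{LM} and a comparison of dimensions, every $F\in D\cap\tau D$ satisfies
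\[
V_1=N,\qquad V_3=\ker u,\qquad V_{p+1}=\operatorname{Im}u,\qquad V_{p+3}=M+\tau M.
\]
Since $u$ has at most one Jordan block on $\operatorname{Im}u/\ker u$, the subspaces between $V_3$ and $V_{p+1}$ are determined too. Only $V_2$ and $V_{p+2}$ can vary, each in a projective line, whereas $\dim\K_\pi=6$.
\end{proof}

\begin{lemma}
The intersection $D\cap\tau D$ is not empty.
\end{lemma}

\begin{proof}
We degenerate $F^0$ along one-parameter unipotent subgroups, a device also used in \cite[\S6.2]{Fresse}. Let $x$ be a shift between two distinct blocks with $x(L)\subset L$, so that $1+tx\in G$ for all $t\in\CC$. Let $F\in D$ be spanned by some ordering of our basis. Then $\lim_{t\to\infty}(1+tx)F$ lies in $D$. The limit is obtained by exchanging $e$ and $x(e)$ in the ordering, for each basis vector $e$ such that $x(e)$ is nonzero and comes after $e$. Indeed, it can be computed separately in each plane $\langle e,x(e)\rangle$, where the line $\CC(e+tx(e))$ tends to $\CC x(e)$.

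Starting from $F^0$, apply successively the shifts in the left column below; each maps $L$ into $L$. The right column shows the resulting flags. For $\pi=(1,p,q,1)$:
\[
\begin{array}{l@{\qquad}l}
 & [a_1,b_1,\dots,b_{p-1},b_p,c_1,c_2,\dots,c_q,d_1]=F^0\\[2pt]
a_1\mapsto c_1 & [c_1,b_1,\dots,b_{p-1},b_p,a_1,c_2,\dots,c_q,d_1]\\[2pt]
b_p\mapsto d_1 & [c_1,b_1,\dots,b_{p-1},d_1,a_1,c_2,\dots,c_q,b_p]\\[2pt]
d_1\mapsto a_1 & [c_1,b_1,\dots,b_{p-1},a_1,d_1,c_2,\dots,c_q,b_p].
\end{array}
\]
For $\pi=(2,p,2)$:
\[
\begin{array}{l@{\qquad}l}
 & [a_1,a_2,b_1,b_2,\dots,b_{p-1},b_p,d_1,d_2]=F^0\\[2pt]
a_2\mapsto d_1 & [a_1,d_1,b_1,b_2,\dots,b_{p-1},b_p,a_2,d_2]\\[2pt]
(a_1,a_2)\mapsto(b_1,b_2) & [b_1,d_1,a_1,b_2,\dots,b_{p-1},b_p,a_2,d_2]\\[2pt]
(b_{p-1},b_p)\mapsto(d_1,d_2) & [b_1,d_1,a_1,b_2,\dots,b_{p-1},d_2,a_2,b_p]\\[2pt]
(d_1,d_2)\mapsto(a_1,a_2) & [b_1,a_1,d_1,b_2,\dots,b_{p-1},a_2,d_2,b_p].
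\end{array}
\]
In each table, $\tau$ exchanges the last two flags. Both lie in $D$, so both lie in $D\cap\tau D$.
\end{proof}

\section{Smooth Bala-Carter components}
\label{smooth}

The implication $(\Rightarrow)$ of Theorem \ref{main} rests on a single family.

\begin{proposition}
\label{prop-smooth}
The component $\K_\pi$ is smooth for $\pi=(1^k,p,1^l,p)$, with $p\geq2$ and $k,l\geq0$.
\end{proposition}

Let us first deduce the implication. By Proposition \ref{reduction}(b), adding $1$ to an end term preserves smoothness if the new term is a largest one. So Proposition \ref{prop-smooth} gives smoothness for
\[
\text{(i)}\ \ (1^k,p,1^l,q),\quad q\geq p\geq 2,\qquad\qquad\text{(ii)}\ \ (q,1^k,2,1^l,q),\quad q\geq2.
\]
For (ii), start from $(1,1^k,2,1^l,2)$ and raise the first and last terms alternately.

Now suppose $\pi\not\geq(1,2,2,1)$ and $\pi\not\geq(2,3,2)$. By the first condition, at most one inner term exceeds $1$. If some inner term is at least $3$, the second condition forces $\pi_1=1$ or $\pi_r=1$. Up to reversal, $\pi$ is then obtained from a sequence (i) by lowering the last term. Otherwise, $\pi$ is obtained from a sequence (ii) by lowering the ends and deleting terms. In both cases $\K_\pi$ is smooth by Proposition \ref{reduction}.

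\subsection{A tower of blow-ups}
\label{tower}

Let $\pi=(1^k,p,1^l,p)$, so that $n=k+l+2p$. For $0\leq i\leq p-1$, the Jordan form of $u$ gives
\begin{equation}
\label{image}
\operatorname{Im}u\cap\ker u^i=\operatorname{Im}u^{p-i},\qquad\dim\operatorname{Im}u^{p-i}=2i.
\end{equation}
For $1\leq s\leq p-1$, let $X_s$ be the projective variety of pairs of chains
\[
0=B_0\subset B_1\subset\dots\subset B_s\subset\operatorname{Im}u,\qquad C_1\subset\dots\subset C_s\subset V
\]
such that
\[
\dim B_i=i,\qquad\dim C_i=k+i,\qquad B_i\subset C_i\subset u^{-1}(B_{i-1})\qquad(1\leq i\leq s).
\]
These conditions imply $u(B_i)\subset B_{i-1}$, hence $B_i\subset\operatorname{Im}u^{p-i}$ by \eqref{image}. The chains $B_\bullet$ alone form a tower of $\PP^1$-bundles, as in Fung's treatment of the two-row case \cite{Fung}. We show that the subspaces $C_i$, for $i\geq2$, contribute blow-ups. Towers of $\PP^1$-bundles and blow-ups also appear in \cite{Hoang}, for torus fixed loci of Springer fibers in classical types.

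\begin{lemma}
\label{lemma-tower}
Each variety $X_s$ is smooth.
\end{lemma}

\begin{proof}
The variety $X_1$ is a Grassmann bundle over $\PP(\operatorname{Im}u\cap\ker u)\cong\PP^1$. Assume that $X_s$ is smooth, with $s\leq p-2$, and put
\[
P=\operatorname{Im}u\cap u^{-1}(B_s),\qquad Q=u^{-1}(B_s)/C_s .
\]
Since $B_s\subset\operatorname{Im}u^2$, we have $u(P)=B_s$. So $P/B_s$ and $Q$ are vector bundles on $X_s$, of ranks $2$ and $l+2$. The choice of a line $B_{s+1}/B_s\subset P/B_s$ defines a $\PP^1$-bundle $Y\to X_s$. On $Y$, inclusion induces a map of vector bundles
\[
\sigma:B_{s+1}/B_s\longrightarrow Q.
\]
A point of $X_{s+1}$ is a point of $Y$ together with a line $C_{s+1}/C_s\subset Q$ containing the image of $\sigma$. We claim that the differential of $\sigma$ is surjective at every zero of $\sigma$. Granting this, the zero locus is smooth or empty, and $X_{s+1}$ is the blow-up of $Y$ along it, hence smooth. (Locally $X_{s+1}$ is given by equations $\sigma_j=w_j\sigma_0$, $1\leq j\leq l+1$, and their differentials are independent.)

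Let $y\in Y$ be a zero of $\sigma$, that is, $B_{s+1}\subset C_s$. Then $u(B_{s+1})\subset u(C_s)\subset B_{s-1}$. Since $\dim(\operatorname{Im}u\cap\ker u)=2$, we have $\dim u(B_{s+1})\geq s-1$. Therefore
\[
u(C_s)=B_{s-1}.
\]
Choose $v\in B_{s+1}\setminus B_s$, and use it to view $d_y\sigma$ as a map to $Q_y$. We move $y$ in two ways.

First, move $B_{s+1}$ inside $P$ and keep everything else fixed. This shows that the image of $d_y\sigma$ contains $(P+C_s)/C_s$.

Second, keep $B_1,\dots,B_{s+1}$ fixed, and move $C_s$ in the Grassmannian of subspaces $C$ of dimension $k+s$ with $B_s\subset C\subset u^{-1}(B_{s-1})$. For $C$ near $C_s$ we still have $u(C)=B_{s-1}$. Thus, for $1\leq i\leq s$, the subspace $C\cap u^{-1}(B_{i-1})$ has dimension $k+i$. It contains $B_i$, and it equals $C_i$ when $C=C_s$. So the motion of $C_s$ lifts to $Y$. Along a tangent vector $\xi\in\operatorname{Hom}(C_s/B_s,\,u^{-1}(B_{s-1})/C_s)$, the derivative of $\sigma$ is $-\xi(v)$. Hence the image of $d_y\sigma$ contains $u^{-1}(B_{s-1})/C_s$.

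Finally, $u(P)=B_s$ gives $P+u^{-1}(B_{s-1})=u^{-1}(B_s)$. So $d_y\sigma$ is surjective.
\end{proof}

\subsection{Proof of Proposition \ref{prop-smooth}}

To a point of $X_{p-1}$, attach the subspaces
\begin{equation}
\label{flag}
V_{k+i}=C_i,\qquad V_{n-i}=u^{-(p-i)}(B_i)\qquad(1\leq i\leq p-1).
\end{equation}
By \eqref{image} and $B_i\subset\operatorname{Im}u^{p-i}$, we have $\dim V_{n-i}=(n-2i)+i=n-i$. These subspaces are $u$-stable and form a partial flag, because $u(B_i)\subset B_{i-1}$ and $u(C_i)\subset B_{i-1}\subset B_i\subset C_i$.

Let $X\to X_{p-1}$ be the bundle of all refinements of this partial flag to a complete flag. It is projective, and it is smooth by Lemma \ref{lemma-tower}. Every refinement is $u$-stable. Indeed, a new subspace lies either in $C_1\subset\ker u$, or between $C_{p-1}$ and $u^{-1}(B_{p-1})$, in which case $u$ maps it into $B_{p-1}\subset C_{p-1}$.

We get a morphism $X\to\B_u$. It is an isomorphism onto its closed image: the inverse is given by $C_i=V_{k+i}$ and $B_i=u^{p-i}(V_{n-i})$, and this is a morphism because $u^{p-i}|_{V_{n-i}}$ has constant rank on the image.

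The image contains $\U_\pi$. Indeed, for a flag spanned by a $\pi$-basis, let $(b_1,\dots,b_p)$ be the first block of size $p$. Then $B_i=\langle b_1,\dots,b_i\rangle$ and $C_i=V_{k+i}$ define a point of $X_{p-1}$, and \eqref{flag} holds.

Thus $\K_\pi\subset X\subset\B_u$. Being an irreducible component of $\B_u$, the variety $\K_\pi$ is an irreducible component of the smooth variety $X$, so it is smooth. This proves Proposition \ref{prop-smooth}, and with it Theorem \ref{main}. \qed

\section{Generalized Richardson components as iterated fiber bundles}
\label{bundles}

We follow the two-case induction of \cite[\S7]{Fresse}. Two of its ingredients are simplified. The dimension of a Jordan orbit is computed one pair of blocks at a time, and a rank inequality replaces the appeal to jeu de taquin.

\subsection{Dense Jordan orbits}
\label{dense}

Suppose that the Jordan orbit of $[e_1,\dots,e_n]$ is dense in $\K^T$. The blocks of the basis define a set partition $\I$ of $\{1,\dots,n\}$. Let $T_\I$ be the standard tableau for which $(T_\I)_{\leq i}$ has row lengths $|I\cap[1,i]|$, $I\in\I$. The orbit lies in $\B_u^{T_\I}$, so $T=T_\I$.

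\begin{lemma}
\label{pairs}
The partition $\I$ has the following property.
\begin{itemize}
\item[$(*)$] Any two parts can be named $I,J$ so that $|I|\leq|J|$ and no element of $I$ lies between two elements of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
In the basis $(e_i)$, the matrices of the shifts have disjoint supports. So the dimension of the orbit is the number of shifts that are not upper triangular. Shifts from a block to itself are upper triangular.

Take two parts $I,J$, with $q=|I|\leq|J|=p$. Let $\alpha$ and $-\beta$ be the maximum and minimum of $|I\cap[1,i]|-|J\cap[1,i]|$ for $0\leq i\leq n$. The shift of degree $\delta\geq0$ from $I$ to $J$ fails to be upper triangular exactly when, for some $j$, the $j$-th element of $I$ precedes the $(j-\delta)$-th element of $J$. This means $\delta<\alpha$. Likewise, the shift of degree $\delta\geq p-q$ from $J$ to $I$ fails to be upper triangular exactly when $\delta<\beta$. So the pair contributes $\alpha+\beta-p+q$ to the dimension.

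Looking at the stretch between a maximum and a minimum, we see that $\alpha+\beta\leq p$. Equality requires this stretch to contain $p$ elements of one part and none of the other. So the pair contributes at most $\min(p,q)$, with equality only if it satisfies $(*)$. By \eqref{dim}, equality holds for every pair.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

We prove the conclusion for $T=T_\I$, for every $\I$ satisfying $(*)$, by induction on $n$. The case $n=1$ is trivial. Put $S=T_\I^*$, and let $v\in\operatorname{End}(V)$ be nilpotent of the shape of $S$. The column lengths of $S_{\leq i}$ are the numbers $|I\cap[1,i]|$, $I\in\I$. Let $I_0$ be the part containing $1$, and let $h=\max I_0$.

\smallskip
\noindent(1) Suppose $h=n$. In $(*)$, the part $I_0$ must always play the role of $I$. So $|I_0|=\lambda_r$, and deleting $n$ gives a partition $\I'$ that still satisfies $(*)$. The entry $n$ lies in the last column of $S$, so $V_{n-1}\supset\ker v^{r-1}$ on $\K^S$. The hyperplanes containing $\ker v^{r-1}$ form a space $\PP^{\lambda_r-1}$, homogeneous under $GL_{\lambda_r}\subset Z_v$. As the orbit map $GL_{\lambda_r}\to\PP^{\lambda_r-1}$ has local sections, $F\mapsto V_{n-1}$ makes $\K^S$ a locally trivial bundle over $\PP^{\lambda_r-1}$.

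By the remark on homogeneous fibrations, $\B_v^S$ meets the fiber over a hyperplane $H$ in a dense subset. This subset is $\B_{v|_H}^{S'}$, where $S'=T_{\I'}^*$. So the fiber is $\K^{S'}$, and the induction hypothesis applies.

\smallskip
\noindent(2) Suppose $h<n$. By $(*)$, no part contains $j,j'$ with $1<j<h<j'$. So $\I$ splits into partitions $\I'$ of $[1,h]$ and $\I''$ of $[h+1,n]$, both satisfying $(*)$. Renumber $\I''$ from $1$, and put $S'=T_{\I'}^*$ and $S''=T_{\I''}^*$. A product of iterated fiber bundles is an iterated fiber bundle, with base any shuffle of the two bases. It is therefore enough to show that $\K^S\cong\K^{S'}\times\K^{S''}$.

Index a Jordan basis of $v$ by the boxes of $S$, one block for each row, and order it by the entries of $S$. It spans a flag $F^S\in\B_v^S$. Let $W$ be the subspace of dimension $h$ in $F^S$. For $i\geq h$, the columns of $S_{\leq i}$ are those of $S'_{\leq h}$ together with those of $S''_{\leq i-h}$. Equivalently, the row lengths add. Hence $v|_W$ and $v|_{V/W}$ have the shapes of $S'$ and $S''$, and $F^S$ belongs to the irreducible set
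\[
\Omega=\B_{v|_W}^{S'}\times\B_{v|_{V/W}}^{S''}\subset\{F\in\B_v:V_h=W\}.
\]
For $F\in\Omega$, $i\geq h$ and $j=j'+j''$, we have
\[
\rank v^j|_{V_i}\leq\rank v^{j'}|_W+\rank v^{j''}|_{V_i/W}.
\]
The right side counts the boxes left after removing the first $j'$ columns of $S'_{\leq h}$ and the first $j''$ columns of $S''_{\leq i-h}$. Its minimum over $j'+j''=j$ is the number of boxes outside the first $j$ columns of $S_{\leq i}$, which is the value of the left side at $F^S$.

So all these ranks attain their maximum on $\Omega$ at $F^S$. By semicontinuity, a dense open subset of $\Omega$ lies in $\B_v^S$. Thus $\K^{S'}\times\K^{S''}=\overline\Omega\subset\K^S$. Both sides are irreducible of dimension $\sum_{I\in\I}\binom{|I|}{2}$ by \eqref{dim}, so they are equal. \qed

\section*{Index of the notation}

\begin{tabbing}
\ \ \= \S\ref{intro}\qquad\quad \= $V$, $n$, $u$, $\B_u$\\[1mm]
\> \S\ref{components} \> $\lambda_i$, $\lambda_c^*$, $Z_u$, block, shift\\[1mm]
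\> \S\ref{BC} \> $\U_\pi$, $\K_\pi$, $\pi$-basis, $[e_1,\dots,e_n]$, $\pi\geq\rho$\\[1mm]
\> \S\ref{generalized} \> $T_{\leq i}$, $T^*$, $\B_u^T$, $\K^T$\\[1mm]
\> \S\ref{divisors} \> $F^0$, $\tau$, $N$, $L$, $M$, $D$\\[1mm]
\> \S\ref{tower} \> $X_s$, $B_i$, $C_i$\\[1mm]
\> \S\ref{dense} \> $\I$, $T_\I$
\end{tabbing}

\end{document}
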